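# Generic bricks of tame algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be a finite-dimensional algebra over an algebraically closed field. For tame Λ, we show that the collections of pairwise orthogonal generic bricks correspond to the integral points of finitely many rational polyhedral cones. These cones, and the endo-length vectors, can be read off from the submodules of the indecomposable projective and injective modules. As a consequence, the width of any algebra with infinitely many generic bricks is undefined. Over a countable field, such an algebra has a superdecomposable pure-injective module.

Let k be an algebraically closed field and Λ a basic finite-dimensional k-algebra. Let S₁,…,Sₙ be the simple modules, with projective covers Pᵢ and injective envelopes Iᵢ. A module G is *generic* if it is indecomposable, of infinite length, and of finite length over End(G). It is a *generic brick* if, in addition, End(G) is a division ring. Following Ringel [R], we write **Dim** G for the endo-length vector: its i-th coefficient is the length of Hom(Pᵢ,G) over End(G).

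For θ ∈ ℝⁿ and a finite-dimensional module M, put

$$\langle\theta,M\rangle=\sum_i\theta_i\,[M:S_i],\qquad f_M(\theta)=\max\{\langle\theta,M'\rangle\mid M'\subseteq M\},$$

and let

$$\mathcal L=\{\theta\in\mathbb R^n\mid f_{I_i}(\theta)=f_{P_i}(\theta)-\langle\theta,P_i\rangle\ \text{ for all } i\}.$$

If Λ is tame, a generic brick gives rise to a one-parameter family of finite-dimensional bricks. Its *index* is the class [P⁰]−[P¹] ∈ K₀(proj Λ) = ℤⁿ of the minimal projective presentation P¹ → P⁰ of a general member of the family. Two generic bricks are *orthogonal* if there are no non-zero maps between general members of their families, in either direction. In this sense a generic brick is orthogonal to itself.

**Theorem 1.** *Let Λ be tame. Then 𝓛 is a finite union of rational polyhedral cones. Taking the sum of the indices gives a bijection between the finite collections (with repetitions) of pairwise orthogonal generic bricks and the integral points θ of 𝓛. The endo-length vectors of the collection corresponding to θ add up to* $(f_{I_1}(\theta),\dots,f_{I_n}(\theta))$.

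**Corollary 1.** *If Λ is tame, the number of these collections with total endo-length d is a quasi-polynomial function of d ≥ 1.*

Let 𝒜 be the category of finitely presented functors from finite-dimensional Λ-modules to vector spaces. One says that Λ *has width* if every non-zero quotient of 𝒜 by a Serre subcategory contains a non-zero uniserial object. This is equivalent to the usual condition on the lattice of pp formulas, see [P]. Let mᵢ be the multiplicity of Sᵢ in Λ ⊕ DΛ, where D is the k-duality.

**Theorem 2.** *Assume that Λ has more than* $n\prod_i(m_i+1)$ *generic bricks, for example infinitely many. Then Λ is not domestic and does not have width.*

**Corollary 2.** *If k is countable and Λ has infinitely many generic bricks, then Λ has a superdecomposable pure-injective module.*

The corollary follows by a theorem of Ziegler [Z, 7.8]: a countable ring without width has such a module.

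Ringel [R] asks which vectors are the endo-length vectors of the generic modules over a wild quiver. Theorem 1 deals with the corresponding question for the generic bricks over any tame algebra. Its model is Thurston's description of multicurves on a surface by train tracks. The closest earlier results concern special classes: the correspondence with laminations for gentle algebras [GLS], and Asai's description of the purely non-rigid region for special biserial algebras [A].

Theorem 2 is related to Prest's conjecture that no non-domestic algebra has width, see [P]. This conjecture has been verified one class at a time. The known cases include wild algebras [GP], tubular algebras [HP], string algebras of non-polynomial growth [Pu], strongly simply connected algebras of non-polynomial growth [KP], and certain Jacobian algebras [S]. Theorem 2 makes no assumption on the quiver, the relations or the Auslander–Reiten components. It does not settle the full conjecture, since a non-domestic algebra may have few generic bricks or none.

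The main tool is the index, which is studied in section 2. Theorem 1 is proved in section 3. In section 4 we consider general extensions between families which lie in a common cone, and in section 5 we use them to prove Theorem 2.

## 1. Preliminaries on one-parameter families.

Theorem 2 holds for wild algebras by [GP], so we assume from now on that Λ is tame. Modules not called generic are finite-dimensional. We write hom(M,N) for the dimension of Hom(M,N) and τ for the Auslander–Reiten translation. A property holds for a *general* point of an irreducible variety if it holds on a dense open subset. "Almost all" means all but finitely many.

We need the following results of Crawley-Boevey [C, sections 4 and 5]. For every generic module G, one can choose an algebra R = k[x,h⁻¹], with h a non-zero polynomial, and a Λ-R-bimodule E which is free of finite rank over R, with the properties below. For λ ∈ k with h(λ) ≠ 0, write

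$$E_\lambda[m]=E\otimes_R R/(x-\lambda)^m,\qquad E_\lambda=E_\lambda[1],\qquad E_\lambda[0]=0 .$$

* (C1) G ≅ E ⊗_R k(x), and the induced map k(x) → End(G)/rad End(G) is bijective.
* (C2) The modules E_λ[m], m ≥ 1, are indecomposable and pairwise non-isomorphic. The canonical sequences 0 → E_λ[m] → E_λ[m−1] ⊕ E_λ[m+1] → E_λ[m] → 0 are almost split.
* (C3) For each d, only finitely many of the bimodules E have rank at most d, and almost all indecomposable modules of dimension at most d are of the form E_λ[m].

Also, Λ is domestic if and only if it has only finitely many generic modules [C, 5.7].

We call the modules E_λ the *members* of the family of G. For fixed λ, the modules E_λ[m] form the *tube* of E_λ. By (C1), **Dim** G is the dimension vector of E_λ. The module G is a brick if and only if almost all its members are bricks [BPS].

**Lemma 1.** *The number of indecomposable direct summands of a module M which lie in the tube of E_λ is*

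$$\operatorname{hom}(M,E_\lambda)-\min_\mu \operatorname{hom}(M,E_\mu).$$

*If this number is zero, then any map M → E_λ lifts through the canonical epimorphism E_λ[m] → E_λ.*

Proof. A projective presentation of M gives a matrix over R such that, for every R-module V, the space Hom(M, E ⊗_R V) is the kernel of this matrix acting on V. Let r be the rank of its kernel over R. Let s₁, s₂, … be the positive orders of vanishing at λ of its non-zero elementary divisors. Then

$$h(m):=\operatorname{hom}(M,E_\lambda[m])=mr+\sum_j\min(m,s_j).$$

Thus 2h(m) − h(m−1) − h(m+1) is the number of j with sⱼ = m. Applying Hom(M,−) to the sequence in (C2), we see that it is also the multiplicity of E_λ[m] in M. Both assertions now follow from the Smith normal form. ∎

In particular, if E_λ is a brick, then Hom(E_λ,E_μ) = 0 for all μ ≠ λ.

The functors in 𝒜 extend to all modules by direct limits.

**Lemma 2.** *Let F ∈ 𝒜. For almost all λ and all m, we have* $\dim F(E_\lambda[m])=m\cdot\dim_{k(x)}F(G)$. *The families of two non-isomorphic generic modules have only finitely many members in common.*

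Proof. The space F(E ⊗_R V) is the cokernel of a map between the kernels of two matrices over R acting on V. After inverting a suitable polynomial, all the kernels and images involved are direct summands. This gives the first assertion.

If two families have infinitely many members in common, then the same functors vanish on the two generic modules. Since generic modules are closed points of the Ziegler spectrum [P], they are isomorphic. ∎

We also use the following standard fact [P]. The quotient of 𝒜 by the functors vanishing on G is a length category, and the length of F in it is the length of F(G) over End(G). By (C1), this length is $\dim_{k(x)}F(G)$.

## 2. The index of a generic brick.

Write g ∈ ℤⁿ as [P⁰]−[P¹], where P⁰ and P¹ are projective without common direct summand. The elements p of Hom(P¹,P⁰) are the *presentations of class g*. Let

$$C(p)=\operatorname{Cok}p,\qquad C'(p)=\operatorname{Ker}\nu p,$$

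where ν is the Nakayama functor. Then C′(p) is the direct sum of τC(p) and an injective module, and the latter is zero if p is minimal. For any module M, we have

$$\langle g,M\rangle=\operatorname{hom}(C(p),M)-\operatorname{hom}(M,C'(p)).\tag{1}$$

In the homotopy category of two-term complexes,

$$\operatorname{Hom}(p,q[1])\cong D\operatorname{Hom}(C(q),C'(p)).\tag{2}$$

In particular, the orbit of p under Aut P⁰ × Aut P¹ has codimension hom(C(p),C′(p)). Let e(g,g′) be the minimal dimension of (2), for p of class g and q of class g′.

We call g *indecomposable* if a general presentation of class g is indecomposable, and *rigid* if there is an open orbit. We use the following theorem of Derksen and Fei [DF, Theorem 4.4], see also [Pl].

*A general presentation of class g is a direct sum of general presentations of indecomposable classes g₁,…,g_r, which are unique up to order. Indecomposable classes g₁,…,g_r arise in this way from their sum if and only if e(gᵢ,gⱼ) = 0 for all i ≠ j.*

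The next two lemmas are essentially known, see [GLS], [PY] for the first and [F], [AI] for the second. We include the short proofs.

**Lemma 3.** *The index defines a bijection between the generic bricks and the indecomposable non-rigid classes g. If g is the index of G, then a general presentation of class g is a minimal presentation of a member of the family of G. We have e(g,g) = 0 for all g ∈ ℤⁿ.*

Proof. Let G be a generic brick. Infinitely many of the bricks E_λ have their minimal presentations in one space Hom(P¹,P⁰). By constructibility, almost all of them do. These presentations lie in distinct orbits of codimension hom(E_λ,τE_λ) = 1. Hence the union of the orbits is dense, and as it is constructible, it contains a dense open set.

Since minimal presentations lie in the radical, P⁰ and P¹ have no common summand. Thus the index is well-defined, indecomposable and non-rigid. By Lemma 2, it determines G.

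Conversely, let g be indecomposable and non-rigid. A general presentation of class g is minimal, and no finite union of orbits is dense. By (C3), there are a bimodule E and a number m such that the general cokernel has the form E_λ[m]. A one-parameter family of orbits is therefore dense, so the general orbit has codimension 1. This codimension is dim End(E_λ[m]). Hence m = 1, and E belongs to a generic brick.

If g is the index of a generic brick, then e(g,g) = 0 because Hom(E_λ,E_μ) = 0 for μ ≠ λ. For rigid g the equality is clear. The general case follows from the decomposition theorem. ∎

Note that generic bricks with indices g and g′ are orthogonal if and only if e(g,g′) = e(g′,g) = 0.

**Lemma 4.** *Let M be a module and p a general presentation of class g. Then* $\operatorname{hom}(C(p),M)=f_M(g)$.

Proof. For any p and any submodule M′ of M, formula (1) gives

$$\operatorname{hom}(C(p),M)\ge\operatorname{hom}(C(p),M')\ge\langle g,M'\rangle .$$

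By semicontinuity, it remains to find one p and one M′ for which equality holds.

Let V be the set of presentations q of class g such that Hom(C(q),C′(p)) = 0 for some p of class g, and thus for general p. By Lemma 3, V is open and dense. Consider the smallest torsion class containing all C(q) with q ∈ V, and let M′ be the torsion submodule of M.

The module M′ has a filtration by factor modules of finitely many modules C(q₁),…,C(q_r), with qⱼ ∈ V. Choose p ∈ V with Hom(C(qⱼ),C′(p)) = 0 for all j. Then Hom(M′,C′(p)) = 0 and Hom(C(p),M/M′) = 0. By (1), we get hom(C(p),M) = hom(C(p),M′) = ⟨g,M′⟩. ∎

## 3. Proof of Theorem 1.

The submodules of a given module have only finitely many dimension vectors. Choose a submodule in each Pᵢ and each Iᵢ. The vectors θ for which all the chosen submodules attain the maxima $f_{P_i}(\theta)$ and $f_{I_i}(\theta)$ form a rational polyhedral cone. On this cone, the equations defining 𝓛 are linear with integral coefficients. Thus 𝓛 is a finite union of rational polyhedral cones.

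Let p be a general presentation of class g. By Lemma 4 and (1),

$$[C(p):S_i]=\operatorname{hom}(C(p),I_i)=f_{I_i}(g),$$

$$[C'(p):S_i]=\operatorname{hom}(P_i,C'(p))=f_{P_i}(g)-\langle g,P_i\rangle .$$

So g belongs to 𝓛 if and only if C(p) and C′(p) have the same dimension vector.

Write p = p₁ ⊕ ⋯ ⊕ p_r with pⱼ general of indecomposable class gⱼ. If no gⱼ is rigid, then C(pⱼ) ≅ C′(pⱼ) for all j, by Lemma 3 and (C2). Thus g ∈ 𝓛.

Now assume that g₁ is rigid. Then Hom(C(p),C′(p₁)) = 0 and Hom(C(p₁),C′(p)) = 0, so (1) yields

$$\langle g_1,C(p)\rangle=\operatorname{hom}(C(p_1),C(p))\ge 0,$$

$$\langle g_1,C'(p)\rangle=-\operatorname{hom}(C'(p),C'(p_1))\le 0 .$$

At least one of the modules C(p₁), C′(p₁) is non-zero, so at least one inequality is strict. Hence g ∉ 𝓛.

Thus the integral points of 𝓛 are exactly the classes all of whose indecomposable summands are non-rigid. The bijection now follows from Lemma 3 and the decomposition theorem. The formula for [C(p):Sᵢ] gives the assertion on endo-length vectors. ∎

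Proof of Corollary 1. On each of the cones just constructed, the total endo-length $\sum_i f_{I_i}(\theta)$ is linear. It is positive on the non-zero integral points, and hence on all non-zero points. So the points of total endo-length d in such a cone, or in an intersection of such cones, form the d-th multiple of a rational polytope. Now apply Ehrhart's theorem and inclusion–exclusion. ∎

## 4. General extensions.

Let Y = Λ ⊕ DΛ and fix a submodule T of Y. Let 𝒲 be the class of modules M with

$$\operatorname{Hom}(T,M)=0,\qquad \operatorname{Hom}(M,Y/T)=0 .$$

This class is closed under extensions and direct summands.

If M, M′ ∈ 𝒲, then every map M → Y has its image in T, and every map Y → M′ vanishes on T. Therefore *no non-zero map between modules in 𝒲 factors through a projective or an injective module*. In particular, 𝒲 contains no non-zero projective module.

We say that T *carries* a generic module if almost all its members lie in 𝒲. For this it is enough that a single module E_λ[m] lies in 𝒲. Indeed, E_λ is both a submodule and a factor module of E_λ[m], and the conditions defining 𝒲 are open.

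**Lemma 5.** *Let G be a generic brick with index g. If* $\langle g,T\rangle=f_Y(g)$, *then T carries G.*

Proof. The assumption implies $f_{Y/T}(g)=0$ and $f_T(g)=\langle g,T\rangle$. By Lemma 4 and (1), a general presentation p of class g satisfies Hom(C(p),Y/T) = 0 and Hom(T,C′(p)) = 0. By Lemma 3, C(p) ≅ C′(p) is a member of the family of G. ∎

For the rest of this section, we fix a generic brick carried by T and denote its members by Q_μ. We keep only those parameters μ for which Q_μ is a brick in 𝒲.

Let 𝒫 be the set of all generic modules G, **not necessarily bricks**, which are carried by T and whose members satisfy Hom(E_λ,Q_μ) ≠ 0 for general (λ,μ). For such G, the Auslander–Reiten formula gives

$$\operatorname{Ext}^1(Q_\mu,E_\lambda)\cong D\operatorname{Hom}(E_\lambda,Q_\mu)\ne0 .$$

Let G ∈ 𝒫 and r ≥ 1. Choose a general tuple (λ₁,…,λ_r) and put

$$K=E_{\lambda_1}\oplus\dots\oplus E_{\lambda_r}.$$

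We consider the extensions

$$0\to K\to N_v\xrightarrow{\ \pi\ }Q_\mu\to0 .$$

Here v = (μ,η), and η is a cocycle, so that Λ acts on N_v by the block matrices $\begin{pmatrix}K&\eta\\0&Q_\mu\end{pmatrix}$. We omit finitely many μ, so that the space of cocycles has constant dimension and K has no summand in the tube of Q_μ. The pairs v then form a vector bundle 𝒱 over an open subset of the affine line. All the modules N_v belong to 𝒲.

**Lemma 6.** *For general v, the restriction of π to any non-zero direct summand of N_v is non-zero.*

Proof. Consider X = Ext¹(Q_μ,K) as a module over End(K). Since the $E_{\lambda_i}$ are pairwise non-isomorphic, its top is a direct sum X₁ ⊕ ⋯ ⊕ X_r, where Xᵢ is a quotient of $\operatorname{Ext}^1(Q_\mu,E_{\lambda_i})$.

The dimension of Xᵢ is a constructible function of (λ₁,…,λ_r,μ). By symmetry, its general value does not depend on i. As X ≠ 0, this value is positive. Thus, for general v, the class of η has a non-zero component in every Xᵢ.

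Suppose that π vanishes on an indecomposable direct summand L of N_v. Then L ⊆ K, and a projection N_v → L restricts to a split epimorphism s: K → L. Hence $L\cong E_{\lambda_i}$ for some i. Since s extends to N_v, we have sη = 0. But the image of sη in Xᵢ is a non-zero multiple of the component of η, a contradiction. ∎

The next lemma is the decisive one. It says that all the summands of a general extension move.

**Lemma 7.** *Let L be any indecomposable module. For general v, the module L is not a direct summand of N_v.*

Proof. Suppose the contrary. By constructibility, L is then a summand of N_v for general v. In particular, L lies in 𝒲 and is not projective.

*Step 1: also τL is a summand of N_v for general v.* Fix μ and write Q = Q_μ. Let p_Q and p_K be minimal projective presentations of Q and K. Then νp_Q and νp_K are minimal injective copresentations of τQ ≅ Q and τK ≅ K. The horseshoe lemma, the functor ν, and the dual horseshoe lemma give linear maps

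$$\operatorname{Ext}^1(Q,K)\hookrightarrow\operatorname{Hom}(p_Q,p_K[1])\xrightarrow{\ \sim\ }\operatorname{Hom}(\nu p_Q,\nu p_K[1])\hookleftarrow\operatorname{Ext}^1(Q,K).$$

By (2), the two spaces in the middle have dimension hom(K,Q). Since no non-zero map K → Q factors through an injective module, Ext¹(Q,K) has this dimension too. So all three maps are bijective, and we obtain a linear automorphism η ↦ η′ of Ext¹(Q,K).

If p is the horseshoe presentation of the middle term of η, then the middle term of η′ is C′(p). This module has τC(p) as a direct summand. Thus, for general μ, the module τL is a summand of the middle term of a general extension. The claim follows by constructibility.

Now choose v = (μ,η) such that Lemma 6 applies, both L and τL are summands of N = N_v, and hom(L,N_v) takes its minimal value. Again write Q = Q_μ.

*Step 2: for every ζ ∈ Ext¹(Q,N), the class ζπ ∈ Ext¹(N,N) is the derivative of the family N_v along a tangent vector of 𝒱.* Represent ζ by a cocycle with components (η̇,q) with respect to the vector space decomposition N = K ⊕ Q. Then q is a cocycle for Ext¹(Q,Q).

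As Q is a brick with τQ ≅ Q, the space Ext¹(Q,Q) is one-dimensional. It is spanned by the class of the derivative Q̇ of Q_μ, since this is the class of the almost split sequence with middle term Q_μ[2]. After changing our cocycle by a coboundary, we may assume that q = cQ̇ with c ∈ k.

The class ζπ is then represented by $\begin{pmatrix}0&\dot\eta\\0&c\dot Q\end{pmatrix}$. The cocycle condition for this matrix is the linearization at v of the equations of 𝒱. These equations are linear in η and of constant rank, so (c,η̇) is a tangent vector of 𝒱.

*Step 3.* Near v, the spaces Hom(L,N_v) form a vector bundle. Hence every map L → N extends to first order along every tangent vector. By Step 2, this means that ζπ_L = 0 for all ζ ∈ Ext¹(Q,N), where π_L: L → Q is the restriction of π. Since τL is a summand of N, the map

$$\operatorname{Ext}^1(\pi_L,\tau L)\colon\ \operatorname{Ext}^1(Q,\tau L)\to\operatorname{Ext}^1(L,\tau L)$$

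is zero. Both L and Q lie in 𝒲, so by the Auslander–Reiten formula this map is dual to Hom(L,π_L): End(L) → Hom(L,Q). Thus π_L = 0, contrary to Lemma 6. ∎

Let 𝒮 be the Serre subcategory of all functors in 𝒜 which vanish on every module in 𝒫.

**Lemma 8.** *If F ∈ 𝒮, then F(N_v) = 0 for general v.*

Proof. Let d be the dimension of the modules N_v. Write G′ for an arbitrary generic module and E′ for its bimodule. Consider the indecomposable modules of dimension at most d of the following three kinds:

* (a) those which are not of the form E′_u[m];
* (b) the modules E′_u[m] with G′ ∈ 𝒫 and F(E′_u[m]) ≠ 0;
* (c) the modules E′_u[m] ∈ 𝒲 with G′ ∉ 𝒫 and Hom(E′_u,Q_{μ′}) ≠ 0 for all μ′.

There are only finitely many of them. For (a) this is (C3), and for (b) it follows from (C3) and Lemma 2. In case (c), T carries G′. So G′ ∉ 𝒫 means that Hom(E′_u,Q_{μ′}) = 0 for general (u,μ′), which leaves only finitely many u.

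By Lemma 7, a general N_v has no summand of these kinds. Let M = E′_u[m] be an indecomposable summand of N_v. By Lemma 6, the restriction π_M of π to M is non-zero.

We claim that M is not in the tube of Q_μ. Otherwise, Lemma 1 shows that Hom(M,Q_μ) is one-dimensional, so π_M is a multiple of the canonical epimorphism. Again by Lemma 1, every map K → Q_μ lifts through π_M. As ηπ_M = 0, the Auslander–Reiten formula shows that the class of η is zero. Then K is a summand of N_v, contrary to Lemma 6.

By Lemma 1, it follows that Hom(M,Q_{μ′}) ≠ 0 for all μ′. Since M is filtered by copies of E′_u, also Hom(E′_u,Q_{μ′}) ≠ 0 for all μ′. As M is not of kind (c), we have G′ ∈ 𝒫. As it is not of kind (b), we have F(M) = 0. ∎

## 5. Proof of Theorem 2.

We keep the notation of section 4.

**Lemma 9.** *The category 𝒜/𝒮 has no non-zero uniserial object.*

Proof. Suppose that U ∈ 𝒜 becomes non-zero and uniserial in 𝒜/𝒮. There is G ∈ 𝒫 with U(G) ≠ 0. Replacing U by a subquotient, we may assume that U(G) has length 1 over End(G). By Lemma 2, U(E_λ) is one-dimensional for almost all λ.

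For general (λ,λ′), the functor U sends every map E_λ → E_{λ′} to zero. Otherwise, by constructibility, for general (λ,λ′) there would be a map which U sends to an isomorphism. We could then form arbitrarily long non-zero compositions of non-isomorphisms between indecomposable modules of the same dimension. This contradicts the Harada–Sai lemma [ARS].

Choose a presentation Hom(Y₁,−) → Hom(Y₀,−) → U → 0, induced by a map a: Y₀ → Y₁. Let

$$b=\dim E_\lambda\cdot\dim Q_\mu,\qquad c=\dim Y_1\cdot\dim Q_\mu ,$$

and take r > b + c + 1. Form K and the modules N_v as in section 4, using a general tuple (λ₁,…,λ_r).

Let Fᵢ be the subfunctor of U generated by a non-zero element $w_i\in U(E_{\lambda_i})$, and let F = F₁ + ⋯ + F_r. All these functors belong to 𝒜. As U is uniserial modulo 𝒮, one of the quotients F/Fᵢ lies in 𝒮, say F/F₁. By Lemma 8, there is a module N = N_v with

$$F(N)=F_1(N).$$

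We compare the dimensions of the two sides.

The space F₁(N) is the image of the map $\operatorname{Hom}(E_{\lambda_1},N)\to U(N)$ which sends f to U(f)(w₁). The subspace $\operatorname{Hom}(E_{\lambda_1},K)$ has an image of dimension at most 1, because U kills all maps $E_{\lambda_1}\to E_{\lambda_j}$ with j ≠ 1. The codimension of this subspace is at most $\operatorname{hom}(E_{\lambda_1},Q_\mu)\le b$. Hence

$$\dim F_1(N)\le b+1 .$$

On the other hand, F(N) contains the image of U(K) → U(N), and U(K) has dimension r. An element of the kernel of U(K) → U(N) is represented by a map Y₀ → K of the form ga, with g: Y₁ → N. If πg = 0, then g maps into K, and the element is zero in U(K). Thus the kernel is a subquotient of Hom(Y₁,Q_μ), and

$$\dim F(N)\ge r-c>b+1 .$$

This is a contradiction. ∎

We can now prove Theorem 2. The submodules of Y = Λ ⊕ DΛ have at most $\prod_i(m_i+1)$ different dimension vectors. By our assumption, there is a submodule T of Y and there are n+1 different generic bricks whose indices g₀,…,gₙ satisfy $\langle g_j,T\rangle=f_Y(g_j)$. By Lemma 5, all of them are carried by T.

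The vectors g₀,…,gₙ are linearly dependent. Hence there is a non-trivial equality

$$\sum a_jg_j=\sum b_jg_j$$

with non-negative integers aⱼ, bⱼ and aⱼbⱼ = 0 for all j. If our bricks were pairwise orthogonal, this would contradict the injectivity in Theorem 1. So two of them are not orthogonal. Denote their members by E_λ and Q_μ, in such a way that Hom(E_λ,Q_μ) ≠ 0 for general (λ,μ).

For this choice of T and of the family Q_μ, the set 𝒫 is non-empty. Thus 𝒜/𝒮 is non-zero, and by Lemma 9 the algebra Λ does not have width.

If 𝒫 were finite, then 𝒜/𝒮 would be a non-zero length category and would have a simple object. This again contradicts Lemma 9. So there are infinitely many generic modules, and Λ is not domestic. ∎

## 6. Remarks.

**(1) Two examples.** For the Kronecker algebra, with P₁ simple, the equations of 𝓛 for θ = (a,b) are

$$\max(0,a,a+b,a+2b)=\max(0,-a),\qquad \max(0,b)=\max(0,-b,-a-b,-2a-b).$$

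The solutions form the ray through (−1,1). This vector is the index of the unique generic module, and its endo-length vector is (1,1).

A tubular algebra has a one-parameter family of bricks for every positive rational slope. So Theorem 2 gives a new proof that tubular algebras do not have width [HP].

**(2) Algebras with width.** The proof shows more than was stated. Let Λ be domestic, or let Λ have width. Then any two generic bricks carried by the same submodule of Λ ⊕ DΛ are orthogonal. In particular, the indices of the generic bricks carried by a given submodule are linearly independent.

**(3) A question.** Theorem 2 says nothing about non-domestic algebras with few generic bricks. For example, the algebra k[x,y]/(xy,x³,y³) is non-domestic and has no generic brick.

In section 4, only the family Q_μ had to consist of bricks. Bricks were needed at two places: to find a submodule T which carries two non-orthogonal families, and in Step 2 of Lemma 7. Can both arguments be carried out modulo the maps which factor through a suitable finite-dimensional module, for every non-domestic tame algebra? A positive answer would prove Prest's conjecture on the width.
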